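\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}

\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\bI}{\boldsymbol{I}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\btrue}{\boldsymbol{\beta}_\star}
\newcommand{\Jtrue}{J_\star}
\newcommand{\strue}{s_\star}
\newcommand{\smax}{\overline{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}

\begin{document}

\title{Support Recovery with Exponential Weights:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
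\maketitle

\begin{abstract}
Arias-Castro and Lounici showed that, in a sparse linear model, exponential
weights concentrate on the true support under a design condition barely stronger
than identifiability. We give a short, self-contained proof of their theorem,
with slightly better constants. It bounds the expected fourth root of the
posterior odds of each wrong model, sums one geometric series, and applies
Markov's inequality once. No uniform deviation bound and no preliminary control
of the model size are needed. The argument also covers sub-Gaussian noise and
$\ell_0$-penalized selection.

\medskip
\noindent {\bf Keywords:} Support recovery, exponential weights, sparse linear
model, posterior odds, fractional moments.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that we observe
\[
\by = \bX \btrue + \bz, \qquad \bz \sim \mathcal{N}(0,\sigma^2 \bI_n),
\]
where the design $\bX \in \mathbb{R}^{n\times p}$ and the noise level $\sigma$
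are known, and $\btrue \in \mathbb{R}^p$ is not. Write $\Jtrue$ for the support
of $\btrue$ and $\strue$ for its size. The problem of {\em support recovery} is
to find $\Jtrue$ from the data, typically with $p$ larger than $n$ and $\strue$
unknown.

Exponential weights were first analyzed as a tool for prediction; see
\citet{AlL11} and the survey of \citet{RT12}. \citet{ACL12} proved that they also
recover the support, provided that any $(2+\eps)\strue$ columns of $\bX$ are
linearly independent and the nonzero coefficients are large enough. This is close
to the weakest possible design condition, since identifying all $\strue$-sparse
vectors already requires the independence of any $2\strue$ columns. Selection
consistency has since been obtained for a number of related procedures, among
them Bayesian posteriors \citep{NH14,CSV15,YWJ16}, empirical Bayes posteriors
\citep{MMW17}, normalized $\ell_0$ criteria \citep{Ros22} and complexity
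penalties \citep{ZLY26}. The proofs usually sort the wrong models into classes,
such as too large, overfitted and underfitted, and give a probabilistic argument
for each class.

We prove the support recovery theorem of \citet[Theorem~2]{ACL12} with one
estimate that serves for every wrong model. If $J$ differs from $\Jtrue$ in $d$
variables, the noise can raise its log posterior odds by at most a chi-square
variable with $d$ degrees of freedom. The penalty and the lost signal together
lower them by a large multiple of $d\log p$. There are at most $p^d$ such models,
so the fourth roots of the odds have a small sum in expectation, and the theorem
follows. Fractional moments are a familiar device in this area; the closest uses
we know of are those of \citet{BN19} and \citet{LXC26}.

Section~\ref{sec:main} states the results. Section~\ref{sec:comparison} sets the
argument beside earlier ones and records what it owes to them, and
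Section~\ref{sec:discussion} comments on its scope. The proofs are in
Section~\ref{sec:proofs}.

\section{Main results}
\label{sec:main}

We take $p \ge 2$ and write $\|\cdot\|$ for the Euclidean norm. For
$J \subset [p] := \{1,\dots,p\}$, we denote by $M_J$ the span of the columns of
$\bX$ indexed by $J$, by $\bP_J$ the orthogonal projection onto $M_J$, and we set
$\bP_J^\perp = \bI_n - \bP_J$.

\subsection{Exponential weights}

The procedure has two parameters, a penalty $\lambda>0$ and a bound
$\smax \ge \strue$ on the model size; $\smax = p$ is allowed. The prior and the
(pseudo-)posterior on subsets of $[p]$ are
\begin{equation}\label{posterior}
\pi(J) \propto \binom{p}{|J|}^{-1} e^{-\lambda |J|}\,
\mathbf{1}_{\{|J|\le \smax\}},
\qquad
\Pi(J) \propto \pi(J) \exp\left(-\frac{\|\bP_J^\perp \by\|^2}{2\sigma^2}\right).
\end{equation}

\subsection{Support recovery}

The design enters through its smallest sparse singular values,
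\[
\nu_s = \min\Big\{ \tfrac{1}{\sqrt n}\|\bX\bu\| \,:\, \|\bu\| = 1,\
|\mathrm{supp}(\bu)| \le s \Big\}, \qquad s \ge 1.
\]
Thus $\nu_s>0$ exactly when any set of at most $s$ columns is linearly
independent, which is Condition $\mathbf{I}(s)$ of \citet{ACL12}.

\begin{thm}\label{thm:support}
Fix $\eps>0$ and $c>0$, and let
\begin{equation}\label{lambda}
\lambda \ge \frac{1+\eps}{\eps}\,(22+5c)\log p .
\end{equation}
Suppose that $\nu := \nu_{(2+\eps)\strue}>0$ and that
\begin{equation}\label{rho}
\min_{j\in\Jtrue} |\beta_{\star,j}| \ge \rho :=
\frac{3\sigma\sqrt{\lambda/n}}{\nu}.
\end{equation}
Then, with probability at least $1-p^{-c}$,
\begin{equation}\label{conclusion}
\sum_{J \ne \Jtrue} \Pi(J) \le p^{-c}\, \Pi(\Jtrue).
\end{equation}
On this event, $\Pi(\Jtrue) > \Pi(J)$ for every $J\neq\Jtrue$, and
$\Pi(\Jtrue) \ge 1-p^{-c}$.
\end{thm}

When $\strue = 0$, the hypotheses on $\nu$ and $\btrue$ are understood to be
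void. Theorem~2 of \citet{ACL12} takes $c\ge1$ and
$\lambda = \frac{1+\eps}{\eps}(23+5c)\log p$, makes the same hypotheses on $\nu$
and $\btrue$, and concludes that $\Jtrue$ is the strict mode with
$\Pi(\Jtrue)\ge 1-4p^{-c}$, with probability at least $1-2p^{-c}$. It is
therefore contained in Theorem~\ref{thm:support}. Its further assumptions, that
$p\ge n$ and that the columns are normalized, are not needed.

\subsection{Size of the selected model}

The original proof first shows that large models receive little mass, whatever
the design \citep[Proposition~1]{ACL12}. We do not use this fact, but it comes
out of the same computation.

\begin{prp}\label{prp:size}
Let $\bX$ and $\btrue$ be arbitrary and let \eqref{lambda} hold. With probability
at least $1-p^{-c}$,
\[
\Pi\big(J : |J| > (1+\eps)\strue\big) \le p^{-c}\,\Pi(\Jtrue).
\]
\end{prp}

\subsection{Other priors, other noise, and $\ell_0$-penalization}

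\begin{prp}\label{prp:variants}
Theorem~\ref{thm:support} and Proposition~\ref{prp:size} remain true under either
or both of the following changes.
\begin{enumerate}
\item The prior is any distribution with $\pi(\Jtrue)>0$ and
\begin{equation}\label{prior}
\frac{\pi(J)}{\pi(\Jtrue)} \le p^{|J\triangle\Jtrue|}\,
e^{-\lambda(|J|-\strue)} \quad \text{for all } J \subset [p].
\end{equation}
\item The noise is any random vector with
$\E e^{\langle \bu,\bz\rangle} \le e^{\sigma^2\|\bu\|^2/2}$ for all
$\bu\in\mathbb{R}^n$.
\end{enumerate}
\end{prp}

For instance, $\pi(J)\propto e^{-\lambda|J|}$ satisfies \eqref{prior}. This is an
independence prior, and the mode of the resulting $\Pi$ minimizes
$\|\bP_J^\perp\by\|^2 + 2\sigma^2\lambda|J|$. Under the hypotheses of
Theorem~\ref{thm:support}, this $\ell_0$-penalized criterion therefore selects
$\Jtrue$ with probability at least $1-p^{-c}$.

\section{Comparison with earlier proofs}
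\label{sec:comparison}

\subsection{The original proof}

\citet{ACL12} group the models by size and by overlap with $\Jtrue$. They prove
two uniform deviation bounds, for a linear and for a quadratic function of the
noise (their Lemmas~3 and~4), each by a union bound within the groups and another
across them. They then simplify a ratio of binomial coefficients and estimate
three double sums, over the ranges $|J|\le\strue$,
$\strue<|J|\le(1+\eps)\strue$ and $|J|>(1+\eps)\strue$.

Here the two deviation bounds are replaced by the moment generating function of
the chi-square distribution, and the three double sums by $\sum_{d\ge1}p^{-d}$.
The only case distinction left is deterministic and concerns a single inequality,
\eqref{cost} below. Two ideas of the original are kept. One is to discard the
noise in $M_{J\cap\Jtrue}$, as in their Lemma~4. The other is to bound the lost
signal through $\nu$, as in their Lemma~5. Both are derived afresh below.

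\subsection{Later proofs}

The later results concern different procedures or assumptions, so we compare only
the methods. \citet{NH14} divide the wrong models into four classes,
\citet{YWJ16} into two, and \citet{ZLY26} into three. \citet{Ros22} avoids
uniform events, as we do, by summing expectations over models. He obtains these
expectations by integrating tail bounds for Bayes factors, separately for the
models that contain $\Jtrue$ and those that do not. \citet{MMW17} also work with
expectations, but they temper the likelihood in the procedure itself, and they
treat the model size, the superfluous variables and the missing variables in
turn.

Taking fractional powers of likelihood ratios is an old idea in posterior
consistency; see \citet{WH01}. \citet{BN19} combine a fractional power of the
posterior odds with exponential moments of the projected noise to derive oracle
rates. In an analysis of diffusion priors, \citet{LXC26} sum fractional moments
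of weight ratios over supports with too many false variables or too much omitted
signal. We claim no novelty for the device. Our contribution is to pair it with
the inequalities \eqref{fit} and \eqref{cost}, which measure every wrong model by
the single number $|J\triangle\Jtrue|$ and so give exact recovery in one pass.

\section{Discussion}
\label{sec:discussion}

Some fractional power is unavoidable in a moment argument. If $J$ adds to
$\Jtrue$ one column outside $M_{\Jtrue}$, and $|J|\le\smax$, then
$\Pi(J)/\Pi(\Jtrue)$ is a constant multiple of $\exp(\chi^2_1/2)$, which has
infinite mean. We chose the power $1/4$ because it reproduces the term $5c$ in
the original penalty, and we have not tried to optimize the constants. This note
concerns support recovery only; the prediction and estimation bounds of
\citet{ACL12} are not revisited.

\section{Proofs}
\label{sec:proofs}

Dividing $\by$, $\btrue$ and $\bz$ by $\sigma$, we may assume that $\sigma=1$.

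\subsection{Proof of Theorem~\ref{thm:support}}

Fix $J\ne\Jtrue$, and put
\[
R_J = \frac{\Pi(J)}{\Pi(\Jtrue)}, \qquad
a = |J\setminus\Jtrue|, \qquad b = |\Jtrue\setminus J|, \qquad d = a+b \ge 1,
\qquad \gamma = \|\bP_J^\perp\bX\btrue\|.
\]
Let $U = J\cup\Jtrue$ and $\bQ = \bP_U - \bP_{J\cap\Jtrue}$. Since $M_U$ is
spanned by $M_{J\cap\Jtrue}$ and $d$ more columns, $\bQ$ is an orthogonal
projection of rank at most $d$.

\medskip\noindent
{\bf Step 1: the gain in fit.}
The matrices $\bA = \bP_U-\bP_{\Jtrue}$ and $\bB = \bP_U-\bP_J$ are orthogonal
projections onto subspaces of the range of $\bQ$. As $\bX\btrue\in M_{\Jtrue}$,
we have $\bA\by=\bA\bz$ and
$\gamma^2 = \|\bB\by-\bB\bz\|^2 \le 2\|\bB\by\|^2+2\|\bB\bz\|^2$. Hence, by
Pythagoras' theorem,
\begin{equation}\label{fit}
\|\bP_{\Jtrue}^\perp\by\|^2 - \|\bP_J^\perp\by\|^2
= \|\bA\by\|^2 - \|\bB\by\|^2
\le \|\bA\bz\|^2 + \|\bB\bz\|^2 - \frac{\gamma^2}{2}
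\le 2\|\bQ\bz\|^2 - \frac{\gamma^2}{2}.
\end{equation}

\medskip\noindent
{\bf Step 2: the cost of a wrong model.}
We claim that
\begin{equation}\label{cost}
\lambda(a-b) + \frac{\gamma^2}{4}
\ \ge\ \frac{\eps\lambda}{1+\eps}\,\max(a,b)
\ \ge\ (11d+5c)\log p .
\end{equation}
The second inequality follows from \eqref{lambda}, because $\max(a,b)$ is at
least $d/2$ and at least $1$. The first is immediate if $a\ge(1+\eps)b$, since
then $a-b\ge\eps a/(1+\eps)$. Otherwise $a<(1+\eps)\strue$, so that
$|U| = \strue+a \le(2+\eps)\strue$. Write $\bP_J\bX\btrue=\bX\bu$ with $\bu$
supported in $J$. The vector $\btrue-\bu$ is supported in $U$ and agrees with
$\btrue$ on $\Jtrue\setminus J$, so \eqref{rho} gives
\[
\gamma^2 = \|\bX(\btrue-\bu)\|^2 \ge n\nu^2\rho^2 b = 9\lambda b .
\]
The left-hand side of \eqref{cost} is then at least $\lambda(a+b)$, which proves
the claim.

\medskip\noindent
{\bf Step 3: the fourth root.}
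Consecutive binomial coefficients $\binom{p}{k}$ differ by a factor of at most
$p$, so $\pi(J)/\pi(\Jtrue)\le p^d e^{-\lambda(a-b)}$. With \eqref{fit} and
\eqref{cost}, this yields
\[
R_J \le p^d \exp\Big(-\lambda(a-b) - \frac{\gamma^2}{4} + \|\bQ\bz\|^2\Big)
\le p^{-10d-5c}\, e^{\|\bQ\bz\|^2}.
\]
Now $\|\bQ\bz\|^2$ is chi-square with $r\le d$ degrees of freedom, so
$\E e^{\|\bQ\bz\|^2/4} = 2^{r/2} \le p^{d/2}$. Therefore
\begin{equation}\label{moment}
\E R_J^{1/4} \le p^{-2d-5c/4}.
\end{equation}
At most $p^d$ sets $J$ satisfy $|J\triangle\Jtrue|=d$. By Markov's inequality and
the subadditivity of $x\mapsto x^{1/4}$,
\begin{equation}\label{markov}
\P\Big(\sum_{J\ne\Jtrue}R_J > p^{-c}\Big)
\le p^{c/4}\sum_{J\ne\Jtrue}\E R_J^{1/4}
\le p^{-c}\sum_{d\ge1}p^{-d}
\le p^{-c}.
\end{equation}
This is \eqref{conclusion}. The last two assertions of the theorem follow from
it, since $p^{-c}<1$ and the left-hand side of \eqref{conclusion} equals
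$1-\Pi(\Jtrue)$. \qed

\subsection{Proof of Proposition~\ref{prp:size}}

If $|J|>(1+\eps)\strue$, then $a-b>\eps\strue\ge\eps b$. This is the first case
of Step~2, where nothing is required of $\bX$ or $\btrue$. So \eqref{moment}
holds for these $J$, and we conclude as in \eqref{markov}, with the sum
restricted to them. \qed

\subsection{Proof of Proposition~\ref{prp:variants}}

The prior was used only through \eqref{prior}, and the law of the noise only
through $\E e^{\|\bQ\bz\|^2/4}\le 2^{r/2}$, where $r$ is the rank of $\bQ$. For
sub-Gaussian noise, the latter bound follows by the usual Gaussian linearization,
as in \citet{HKZ12}: with $\bg\sim\mathcal{N}(0,\bI_n)$ independent of $\bz$,
integrating first in $\bg$ and then first in $\bz$ gives
\[
\E e^{\|\bQ\bz\|^2/4}
= \E e^{\langle\bQ\bg,\bz\rangle/\sqrt2}
\le \E e^{\|\bQ\bg\|^2/4} = 2^{r/2}. \tag*{\qedsymbol}
\]

\end{document}
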